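# Global uniqueness for phaseless inverse scattering without background scatterers and at fixed energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a real compactly supported potential in dimension $d\ge2$ from its differential scattering cross section. We show that the cross section on an energy interval determines the potential up to translation, without background scatterers, unless the potential belongs to an explicit degenerate class. With one known radial background scatterer, a single energy determines every potential. In dimension two, a single energy without background is not sufficient.

## 1. Introduction

This paper concerns the Schrödinger equation
$$H\psi=-\Delta\psi+v(x)\psi=E\psi,\qquad x\in\mathbb R^d,\quad d\ge2,\quad E>0.\tag{1.1}$$
By a *potential* we mean a real function $v\in L^\infty(\mathbb R^d)$ with compact support. For $k\in\mathbb R^d$, $k^2=E$, there is a unique solution with
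$$\psi^+=e^{ikx}+c(d,|k|)\frac{e^{i|k||x|}}{|x|^{(d-1)/2}}\,f\Big(k,|k|\frac{x}{|x|}\Big)+O\big(|x|^{-(d+1)/2}\big),\quad |x|\to\infty.\tag{1.2}$$
The constant is chosen so that $f(k,l)=(2\pi)^{-d}\int e^{-ilx}v\psi^+dx$. The scattering amplitude $f=f_v$ is defined on the sets
$$\mathcal M_E=\{(k,l)\in\mathbb R^d\times\mathbb R^d:\ k^2=l^2=E\},\qquad \mathcal M_\Lambda=\bigcup_{E\in\Lambda}\mathcal M_E .$$
At high energies it obeys the Born formula
$$f(k,l)=\hat v(k-l)+O(E^{-1/2}),\qquad \hat v(p)=(2\pi)^{-d}\int e^{ipx}v(x)\,dx.\tag{1.3}$$

Experiments measure the differential cross section $|f|^2$, which does not change when $v$ is translated. This leads to two questions.

**Problem 1.1.** Does $|f_v|^2$ on $\mathcal M_\Lambda$ determine $v$ up to translation?

**Problem 1.2.** Let $w$ be a suitable known background potential. Does $|f_{v+w}|^2$ on $\mathcal M_E$, for one energy $E$, determine $v$?

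Novikov [N3] proved that the three functions $|f_v|^2$, $|f_{v+w_1}|^2$, $|f_{v+w_2}|^2$, known at infinitely many energies, determine $v$. Novikov and Sivkin [NS] reduced this to one background at high energies, under separation conditions on the supports. Both works pass to the limit (1.3) and solve a phase retrieval problem for $\hat v$. At a fixed energy, [AHN] and [HNS] give approximate reconstructions. Exact uniqueness is known for other measurements: superpositions of incident waves [XZZ], [ZG], and near fields [K], [WL].

Without background, unitarity was used as an equation for the phase of $f$ by Newton [Ne], Martin [M], and Itzykson and Martin [IM]. These works treat spherically symmetric amplitudes; see [BB] and Chapter X of [ChS] for surveys. We know of no earlier global result on Problem 1.1 for general non-radial potentials, or on Problem 1.2 for the exact equation.

We obtain three results.

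First, the answer to Problem 1.1 is positive on any energy interval, unless $v$ has a specific degeneracy at zero energy (Theorem 2.1). Thus both backgrounds of [N3] can be removed. The Born limit cannot give this, because $|\hat v|$ does not even distinguish $v(x)$ from $v(-x)$.

Second, the answer to Problem 1.2 is positive for every potential and every energy (Theorem 2.2). Three cross sections at infinitely many energies are replaced by one cross section at one energy.

Third, for $d=2$ the answer to Problem 1.1 is negative when $\Lambda$ is a single point (Theorem 2.3).

Several tools come from earlier work. The low-energy argument of Section 4 is in the spirit of [Ne], [M]. It also uses Faddeev's change of Green function [F] and a heat trace argument as in [SZ]. Positivity of $\operatorname{Im}f$ at complex momenta is classical in phase-shift analysis [BB]. The comparison of the growth of real and imaginary parts in Section 6 is adapted from [IM]. Section 7 uses a double Moutard transformation, as in [TT].

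## 2. Main statements

### 2.1. Notations and related remarks

We call a potential $v$ *admissible* in the following cases.

- **Odd $d$.** The equation $\Delta\psi=v\psi$ on $\mathbb R^d$ has no nonzero solution which is $O(|x|^{1-d})$ at infinity, and none which is constant outside a compact set.
- **Even $d$.** At least one of the following holds:
  - (a) $v$ is not of the form $\Delta\psi/\psi$ with $\psi>0$ and $\psi=1$ outside a compact set;
  - (b) at some energy $E>0$, the scattering matrix has a simple eigenvalue different from $1$.

Every nonzero $v\ge0$ is admissible, by integration by parts.

A nonzero potential violating (a) changes sign, has $\int v>0$, and has no bound states. We know of no nonzero potential violating both (a) and (b).

For odd $d$ and any $v\ne0$, the potential $tv$ is admissible for all real $t$ outside a discrete set. Indeed, let $G$ be the Newtonian potential operator. It suffices that $1+tGv$ be invertible and that
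$$t\int v(1+tGv)^{-1}1=t\int v-t^2\int vGv+\dots$$
be nonzero, and this meromorphic function of $t$ does not vanish identically.

### 2.2. Results on Problem 1.1 for an energy interval

**Theorem 2.1.** *Let $d\ge2$, let $v_1$ be an admissible potential, and let $v_2$ be any potential. Let $\Lambda\subset\,]0,+\infty[$ have an accumulation point in $]0,+\infty[$. If $|f_{v_1}|=|f_{v_2}|$ on $\mathcal M_\Lambda$, then $v_2(x)=v_1(x-y)$ for some $y\in\mathbb R^d$.*

The proof occupies Sections 3–5.

### 2.3. Results at fixed energy

**Theorem 2.2.** *Let $d\ge2$, $E>0$, and let $v_1,v_2$ be potentials supported in $\{|x|\le r\}$. Let $w$ be a radial potential of one sign whose support is not contained in $\{|x|\le2r\}$. If $|f_{v_1+w}|=|f_{v_2+w}|$ on $\mathcal M_E$, then $v_1=v_2$.*

For example, $w$ may be an arbitrarily weak and thin spherical shell. No bound on $v_j$ is required. The proof is in Section 6.

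**Theorem 2.3.** *Let $d=2$, $E>0$. There are admissible potentials $v_1,v_2\in C_c^\infty(\mathbb R^2)$, not translates of each other, such that $|f_{v_1}|=|f_{v_2}|$ on $\mathcal M_E$.*

The proof is in Section 7.

**Remark 2.1.** We expect Theorem 2.1 to hold without admissibility, but we have not proved this. Problem 1.1 at one energy for $d\ge3$ is also left open. Unlike [N3], we give no reconstruction formulas. We also use all pairs of directions (by analyticity, any nonempty open set of pairs suffices) rather than a $d$-dimensional subset of $\mathcal M_E$.

## 3. Preliminaries

### 3.1. Analytic continuation of the amplitude

Fix a ball $B$, centred at $0$, containing all supports. Put $E=\lambda^2$ and $Q_E=\{k\in\mathbb C^d:k^2=E\}$. Brackets $\langle\cdot\rangle$ denote the mean over $m=\lambda\theta$, $\theta\in S^{d-1}$.

Let $G(\lambda)$ be the operator on $L^2(B)$ given by the outgoing Green function of $-\Delta-\lambda^2$. The series for Hankel functions give
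$$G(\lambda)=G_*(E)+(\tau_0+i\varepsilon)J(E),\qquad \varepsilon=c_d\lambda^{d-2},\quad c_d>0.\tag{3.1}$$
Here $\tau_0=0$ for odd $d$, and $\tau_0=-\frac2\pi\varepsilon\log\lambda$ for even $d$. The operator $J$ has kernel $\langle e^{im(x-y)}\rangle$. The family $G_*(E)$ is entire and compact, with symmetric kernel which is real for real $E$. The kernel of $G_*(0)$ is a radial fundamental solution of $-\Delta$.

For $\tau\in\mathbb C$ define
$$T^\tau=v\big(1+(G_*+\tau J)v\big)^{-1},\qquad F^\tau(k,l)=\int e^{-ilx}\,T^\tau e^{ik\cdot}\,dx,\qquad F^\pm=F^{\tau_0\pm i\varepsilon}.\tag{3.2}$$
By the analytic Fredholm theorem, $T^\tau$ is meromorphic in $(E,\tau)$. Away from its poles, $F^\tau$ is entire in $k,l\in\mathbb C^d$.

The functions $F^\pm$ are meromorphic in $\lambda$, on $\mathbb C$ for odd $d$ and on the Riemann surface of the logarithm for even $d$. They have no poles for $\lambda>0$, and $F^+=(2\pi)^df$ on $\mathcal M_E$. For odd $d$ we have $F^-(\lambda)=F^+(-\lambda)$.

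We identify kernels on the real sphere with integral operators for the normalized measure. The scattering matrix is then $S=1-2i\varepsilon F^+$, up to transposition.

Symmetry, reality and the resolvent identity give
$$F^\tau(k,l)=F^\tau(-l,-k),\qquad \overline{F^\tau(k,l)}=F^{\bar\tau}(\bar l,\bar k)\quad(E\text{ real}),\tag{3.3}$$
$$F^\tau(k,l)-F^\sigma(k,l)=(\sigma-\tau)\langle F^\tau(k,m)F^\sigma(m,l)\rangle .\tag{3.4}$$
In particular, for $E>0$,
$$\operatorname{Im}F^\tau(k,\bar k)=-\operatorname{Im}\tau\,\langle|F^\tau(k,m)|^2\rangle .\tag{3.5}$$

We work on the varieties $X_N=\{(\lambda,k_1,\dots,k_N):k_i^2=\lambda^2\}$. The ideal generated by $\lambda,k_1^2,\dots,k_N^2$ is radical. Hence the following *division property* holds: a holomorphic function on $X_N$ which is $O(\lambda^n)$ near generic points of $\{\lambda=0\}$ is locally divisible by $\lambda^n$.

### 3.2. Reduction of Theorem 2.1 to a multiplicative identity

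Assume the hypotheses of Theorem 2.1, and mark objects associated with $v_j$ by the index $j$. Admissibility implies $v_1\ne0$.

By (3.3), $|F^+(k,l)|^2=F^+(k,l)F^-(l,k)$ on $\mathcal M_E$. Analytic continuation, first in $\lambda$ and then in the directions, gives
$$F_1^+(k,l)F_1^-(l,k)=F_2^+(k,l)F_2^-(l,k),\qquad k,l\in Q_E,\tag{3.6}$$
for all $\lambda$. By (1.3), $|\hat v_1|=|\hat v_2|$ on $\mathbb R^d$.

Introduce the meromorphic functions
$$R=\frac{F_2^+}{F_1^+},\qquad C(k,l,m)=\frac{R(k,m)}{R(k,l)R(l,m)}.\tag{3.7}$$
Directly from the definition,
$$C(k,l,m)=\frac{C(k,l,m')\,C(l,m,m')}{C(k,m,m')}.\tag{3.8}$$

**Lemma 3.1.** *Suppose that for all unit vectors $\nu$ and all real $a,b$,*
$$\hat v_2((a+b)\nu)\,\hat v_1(a\nu)\,\hat v_1(b\nu)=\hat v_1((a+b)\nu)\,\hat v_2(a\nu)\,\hat v_2(b\nu).\tag{3.9}$$
*Then $v_2$ is a translate of $v_1$. Identity (3.9) holds, in particular, if $C\equiv1$.*

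*Proof.* Let $P$ be the lowest nonzero homogeneous Taylor term of $\hat v_1$, of degree $N$. If $P(\nu)\ne0$, the function $a\mapsto\hat v_2(a\nu)/\hat v_1(a\nu)$ is meromorphic, multiplicative, and unimodular on $\mathbb R$. It therefore equals $e^{iay(\nu)}$ with $y(\nu)$ real.

Comparing terms of degree $N+1$, we get $y=P'/P$ for a homogeneous polynomial $P'$ of degree $N+1$. Thus $\hat v_2=e^{iP'/P}\hat v_1$ on $\mathbb C^d\setminus\{P=0\}$. A pole of $P'/P$ would give an essential singularity of $\hat v_2/\hat v_1$ on a generic complex line. So $P'/P$ is a real linear form, and the first claim follows.

If $C\equiv1$, take a unit vector $\gamma\perp\nu$ and put $k_c=c\nu+(E-c^2)^{1/2}\gamma$. Clear denominators in $C(k_{a+b},k_b,k_0)=1$, let $E\to+\infty$, and use (1.3). ∎

## 4. Proof of Theorem 2.1 for odd $d$

Here $Q_0$ is irreducible. For a meromorphic function on $X_N$, let $\operatorname{ord}$ denote its order in $\lambda$ at a generic point of $\{\lambda=0\}$. We write $\varphi^T(k,l)=\varphi(l,k)$.

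### 4.1. Behaviour at zero energy

**Lemma 4.1.** *We have $F_1^+=\lambda^{-s}h_1(\lambda;k,l)$, where $s\in\{0,1,2\}$, $h_1$ is holomorphic near $\lambda=0$, and $g_1(k)=h_1(0;k,0)$ does not vanish identically on $Q_0$. If $s>0$, then $h_1(0;k,l)=\mathrm{const}\cdot\Phi(k)\Phi(-l)$ with $\Phi(0)\ne0$.*

*Proof.* Suppose first that $1+G(0)v_1$ is invertible. Take $s=0$. By (3.3),
$$g_1(k)=\int e^{ikx}v_1\psi\,dx,\qquad \psi=1-G(0)v_1\psi .$$
The polynomials $(kx)^n$, $k\in Q_0$, span the harmonic polynomials. So if $g_1=0$ on $Q_0$, then $v_1\psi$ annihilates all harmonic polynomials. Expanding the kernel of $G(0)$, we get $\psi=1$ outside $B$, which is excluded.

Otherwise, let $\varphi=-G(0)v_1\varphi\ne0$. If $\int v_1\varphi=0$, then $\varphi=O(|x|^{1-d})$, which is excluded. So the kernel of $1+G(0)v_1$ is spanned by one function $\varphi$, and $\int v_1\varphi\neq0$.

The operator $T_1^{i\varepsilon}$ has a pole at $\lambda=0$. Its order $s$ is at most $2$, since $T_1^{i\varepsilon}=v_1-v_1(H_1-\lambda^2)^{-1}v_1$ for $\lambda\in i\mathbb R_+$. The leading Laurent coefficient is symmetric and is annihilated by $1+v_1G(0)$. It is therefore a nonzero multiple of $v_1\varphi\otimes v_1\varphi$. Take $\Phi(k)=\int e^{ikx}v_1\varphi\,dx$. ∎

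Define a third pair of kernels by
$$F_3^\pm(k,l)=-F_2^\mp(l,k).$$
This is the classical ambiguity $f\mapsto-\bar f$. The pair $F_3^\pm$ satisfies $F_3^-(\lambda)=F_3^+(-\lambda)$, the first relation in (3.3), and (3.6) with $F_3$ in place of $F_2$. By (3.4), all three pairs satisfy
$$A_j:=F_j^+-F_j^-=-2i\varepsilon\langle F_j^+(k,m)F_j^-(m,l)\rangle .\tag{4.1}$$

By (3.6), $\operatorname{ord}F_j^+=-s$ for all $j$. By the division property, $h_j=\lambda^sF_j^+$ is holomorphic on $X_2$ near $\lambda=0$. Put $g_j(k)=h_j(0;k,0)$. Then (3.6) gives $g_j(k)g_j(-k)=g_1(k)g_1(-k)$, so $g_j\not\equiv0$.

For $j=2,3$, define $R_j,C_j$ by (3.7) with $F_j$ in place of $F_2$. For generic $k,l\in Q_0$, the function $C_j$ is holomorphic and nonzero near $(\lambda,k,l,m)=(0,k,l,0)$. Put
$$n_j=\operatorname{ord}(C_j-1)\in[0,\infty],\qquad z=F_1^+/F_1^-,\qquad q_j=R_jR_j^T .$$
The functions $z$ and $q_j$ have order $0$. By (3.6), $F_j^+/F_j^-=q_jz$. The definition of $F_3$ then gives
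$$q_2\,q_3\,z\,z^T=1.\tag{4.2}$$
Finally, (4.1) gives, with $\delta=d-2-s$,
$$z-1=-2ic_d\,\lambda^{\delta}\Big(\frac{g_1(k)g_1(-l)}{h_1(0;k,l)}+O(\lambda)\Big).\tag{4.3}$$

### 4.2. The main estimate

**Lemma 4.2.** *If $n_j<\infty$, then*
$$\operatorname{ord}(q_j-1)=n_j+\delta,\qquad \operatorname{ord}(q_jzz^T-1)\ge\delta+2 .$$

*Proof.* We drop the index $j$ from $R,C,q,n$. Put $u=A_j/(RA_1)$. We compute $u$ in two ways.

First, $A_j/F_j^+=1-1/(qz)$ and $A_1/F_1^+=1-1/z$. Hence $u=(qz-1)/(q(z-1))$. Since $q^T=q$, it follows that
$$u-1=\frac{q-1}{q(z-1)},\qquad quu^T-1=\frac{(q-1)(qzz^T-1)}{q(z-1)(z^T-1)}.\tag{4.4}$$

Second, (3.6) gives $F_j^-(m,l)=F_1^-(m,l)/R(l,m)$. So (4.1) yields
$$u=\frac{\langle W\,C(k,l,m)\rangle}{\langle W\rangle},\qquad W=h_1(\lambda;k,m)\,h_1(-\lambda;m,l).$$
Work near a generic point $(0,k,l)$, so that $W\neq0$ at $\lambda=0$, $m=0$. By the division property, $C=1+\lambda^nc$ with $c$ holomorphic near $m=0$.

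For any holomorphic $\varphi$ we have $\langle\varphi\rangle=\varphi|_{m=0}+O(\lambda^2)$. Therefore
$$u=\langle C\rangle+O(\lambda^{n+2})=1+\lambda^n\big(c(0;k,l,0)+O(\lambda)\big).$$

The function $c(0;k,l,0)$ is not identically zero. Otherwise $C(k,l,\lambda\theta)=1+O(\lambda^{n+1})$ for generic $k,l$, and (3.8) with $m'=\lambda\theta$ would give $\operatorname{ord}(C-1)>n$. Thus $\operatorname{ord}(u-1)=n$. The first claim now follows from (4.3) and (4.4).

Next, $C(k,l,m)C(l,k,m)=1/q(k,l)$ does not depend on $m$. By the same expansion of means,
$$uu^T=\langle C(k,l,m)C(l,k,m)\rangle+O(\lambda^{n+2})=1/q+O(\lambda^{n+2}).$$
The second formula in (4.4) gives
$$(n+\delta)+\operatorname{ord}(qzz^T-1)-2\delta\ge n+2,$$
which is the second claim. ∎

### 4.3. Exclusion of the conjugate amplitude

**Lemma 4.3.** *We have $n_3<\infty$.*

*Proof.* Suppose that $C_3\equiv1$. Then $R_3(k,l)=a(k)/a(l)$, where $a=R_3(\cdot,m)$ for a fixed generic $m$. So the cyclic products $F^+(k_1,k_2)\cdots F^+(k_N,k_1)$ agree for $F_1^+$ and $F_3^+$. The two operators therefore have the same traces of all powers, and the same Fredholm determinants.

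By (4.1), $1-2i\varepsilon F_3^+$ is the transpose of $S_2^{-1}$. Hence $\det S_1\det S_2=1$ for all $\lambda>0$.

We use two known formulas, valid for any potential in odd dimension $d\geq 3$; see [SZ] and Chapter 3 of [DZ]. The first is the Birman–Krein formula
$$\operatorname{tr}(e^{-tH}-e^{t\Delta})=\frac1{2\pi i}\int_0^\infty e^{-t\lambda^2}\partial_\lambda\log\det S\,d\lambda+\sum_ne^{-tE_n}+\mathrm{const},$$
where the $E_n$ are the finitely many negative eigenvalues. The second is the expansion
$$\operatorname{tr}(e^{-tH}-e^{t\Delta})=(4\pi t)^{-d/2}\Big(-t\int v+\frac{t^2}2\int v^2+o(t^2)\Big),\qquad t\to+0 .$$

By the first formula, the sum of the traces for $v_1$ and $v_2$ is an entire function of $t$. The powers of $t$ in the second formula are half-integers, so their coefficients in this sum vanish. Thus $\int(v_1^2+v_2^2)=0$, a contradiction. ∎

### 4.4. End of the proof

If $n_2=\infty$, Lemma 3.1 applies. So let $n_2<\infty$.

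Lemma 4.2 for $j=3$, together with (4.2), gives $\operatorname{ord}(q_2-1)\ge\delta+2$. Lemma 4.2 for $j=2$ then gives
$$n_2\ge2,\qquad \operatorname{ord}(zz^T-1)\ge\delta+2 .$$

The last inequality excludes $s=2$. Indeed, in that case $\delta=d-4$ is odd, and it is nonnegative because $\operatorname{ord}z=0$. The leading coefficient in (4.3) is a nonzero constant by Lemma 4.1. So we would have $\operatorname{ord}(zz^T-1)=\delta$.

It remains to prove the following lemma.

**Lemma 4.4.** *If $s\le1$ and $n_2\ge2$, then (3.9) holds.*

*Proof.* Let $U=\{k\in Q_0\setminus\{0\}:g_1(k)g_2(k)\ne0\}$, a dense subset of $Q_0$. Continue each $k\in U$ by $k(\lambda)=k+\lambda^2\bar k/(2|k|^2)\in Q_{\lambda^2}$.

Fix $\theta\in S^{d-1}$ and put $a(k)=R_2(k,\lambda\theta)$. Along $k(\lambda)$, this function is holomorphic and nonzero near $\lambda=0$. The function
$$h_2(k,m)h_1(k,l)h_1(l,m)-h_1(k,m)h_2(k,l)h_2(l,m)$$
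is divisible by $\lambda^2$. Taking $m=\lambda\theta$ and using $s\le1$, we obtain at $(k(\lambda),l(\lambda))$, for all $k,l\in U$,
$$a(k)^{-1}F_2^+(k,l)\,a(l)=F_1^+(k,l)+O(\lambda).\tag{4.5}$$

For large $\zeta\in Q_0$, let $G_\zeta$ be Faddeev's fundamental solution of $-\Delta$. By [SU],
$$\|e^{-i\zeta x}G_\zeta e^{i\zeta x}\|_{L^2(B)\to L^2(B)}\le\mathrm{const}/|\zeta| .\tag{4.6}$$
So $1+G_\zeta v_j$ is invertible. Define $F_j^\zeta$ as in (3.2), with $G_\zeta$ in place of $G_*+\tau J$.

The kernel of $G_\zeta-G(0)$ is a harmonic function of $x-y\in\mathbb R^d$. Hence it is a uniform limit on $B\times B$ of finite sums $\sum c_ne^{im_n(x-y)}$ with $m_n\in U$.

For such a sum, let $\tilde F_j$ be the amplitude defined with the Green function $G(\lambda)+\sum c_ne^{im_n(\lambda)(x-y)}$. If the approximation is good enough, $\tilde F_j$ is holomorphic near $\lambda=0$.

Regard all kernels as matrices on a finite subset of $U$ containing the $m_n$. Let $c$ be the diagonal matrix with entries $c_n$ at the $m_n$ and zero elsewhere. The resolvent identity reads
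$$F_j^+-\tilde F_j=F_j^+c\tilde F_j=\tilde F_jcF_j^+ .$$
These relations are preserved by conjugation with the diagonal matrix $a$. Together with (4.5), they imply
$$a^{-1}\tilde F_2a-\tilde F_1=(1-a^{-1}\tilde F_2a\,c)\,(a^{-1}F_2^+a-F_1^+)\,(1-c\tilde F_1)=O(\lambda).$$

Set $\lambda=0$ and pass to the limit in the approximation. We obtain $F_2^\zeta(k,l)=F_1^\zeta(k,l)a(k)/a(l)$ on $U\times U$, with $a=g_2/g_1$. By continuity, for all $k,l,m\in Q_0$,
$$F_2^\zeta(k,m)F_1^\zeta(k,l)F_1^\zeta(l,m)=F_1^\zeta(k,m)F_2^\zeta(k,l)F_2^\zeta(l,m).$$

Choose orthonormal $e_1,e_2\perp\nu$. For real $\rho$ put $k_\rho=\rho\nu+te_1+i(t^2+\rho^2)^{1/2}e_2$, and let $\zeta=k_0$. By (4.6),
$$F_j^\zeta(k_\rho,k_{\rho'})\to(2\pi)^d\hat v_j((\rho-\rho')\nu),\qquad t\to+\infty .$$
The last identity therefore gives (3.9) in the limit. ∎

## 5. Proof of Theorem 2.1 for even $d$

### 5.1. Independence of $\tau$

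**Lemma 5.1.** *The function $R$ is single-valued in $E$, and for all $\tau$*
$$F_2^\tau=RF_1^\tau,\qquad R(k,l)R(l,k)=1,\qquad \langle F_2^\tau(k,m)F_2^\tau(m,l)\rangle=R(k,l)\langle F_1^\tau(k,m)F_1^\tau(m,l)\rangle .\tag{5.1}$$
*Moreover, $R(k,k)=1$ for generic real $k$ at each $E>0$ with $F_1^+\not\equiv0$.*

*Proof.* Fix $E>0$ with $F_1^+\not\equiv0$. By (3.6), $F_2^+\not\equiv0$ as well.

First, $T_j^\tau$ has no nonreal poles in $\tau$. Indeed, let $\psi=-(G_*+\tau J)v_j\psi$ with $\operatorname{Im}\tau\ne0$. Pairing with $v_j\bar\psi$ and taking imaginary parts gives $Jv_j\psi=0$. Hence $\psi=-G(\lambda)v_j\psi$, and so $\psi=0$.

By (3.4) with $\sigma=\bar\tau$, the operator $F_j^\tau$ has norm at most $1/|\operatorname{Im}\tau|$. Applying (3.4) twice with $\sigma=\tau_0+i\varepsilon$, we get $F_j^\tau(k,l)=O(1+|\tau|^2)$ for $|\operatorname{Im}\tau|\ge\varepsilon$.

Now continue (3.6) around $\lambda=0$. Each turn changes $\tau_0$ by $\pm4i\varepsilon$. Therefore
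$$F_1^{\tau+i\varepsilon}(k,l)F_1^{\tau-i\varepsilon}(l,k)=F_2^{\tau+i\varepsilon}(k,l)F_2^{\tau-i\varepsilon}(l,k)\tag{5.2}$$
at the points $\tau=\tau_0+4in\varepsilon$, $n\in\mathbb Z$. Both sides are holomorphic and polynomially bounded in the half-plane $\operatorname{Im}\tau>2\varepsilon$, and these points violate the Blaschke condition there. So (5.2) holds for all $\tau$.

Take a generic $k\in Q_E$. Then $F_j^+(k,\cdot)$ and $F_j^+(\bar k,\cdot)$ do not vanish identically on the real sphere. By (3.4), the same holds for $F_j^\tau$ with any nonreal $\tau$. Put
$$\varphi_j(\tau)=F_j^\tau(k,\bar k),\qquad \chi_j(\tau)=F_j^\tau(\bar k,k).$$
By (3.5), these functions map the upper half-plane into the lower one, and conversely. In particular, their zeros and poles are real.

By (5.2),
$$(\varphi_2/\varphi_1)(\tau+i\varepsilon)=(\chi_1/\chi_2)(\tau-i\varepsilon).$$
The zeros and poles of the two sides lie on different horizontal lines, so there are none. Thus $\varphi_2/\varphi_1$ is entire and zero-free. It takes no negative values off the real axis, so its logarithm has bounded imaginary part. Hence it is a constant, and this constant is not a negative number.

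The set $\{(k,\bar k)\}$ is totally real of maximal dimension in $Q_E\times Q_E$. Hence $F_2^\tau F_1^\sigma=F_2^\sigma F_1^\tau$ on $Q_E\times Q_E$, and then for all $E$ by continuation. This is the first identity in (5.1).

The second identity follows from (5.2). The third follows by differentiating the first, since $\partial_\tau F^\tau=-\langle F^\tau(k,m)F^\tau(m,l)\rangle$ by (3.4). Finally, for generic real $k$, we have $R(k,k)^2=1$ and $R(k,k)$ is not negative. ∎

### 5.2. The case of a simple eigenvalue

Suppose that $v_1$ satisfies (b). Then the normal operator $F_1^+$ has a simple eigenvalue $\mu\ne0$. Let $P_1$ be its spectral projection.

With $\tau_+=\tau_0+i\varepsilon$, formula (3.4) gives $F_j^\tau=F_j^+(1+(\tau-\tau_+)F_j^+)^{-1}$. Taking residues in (5.1) at $\tau=\tau_+-1/\mu$, we get $P_2=RP_1$, where $P_2$ is the spectral projection of $F_2^+$ at $\mu$.

Since $R(k,k)=1$, we have $\operatorname{tr}P_2=1$. Thus $P_j(k,l)=e_j(k)\overline{e_j(l)}$ with $|e_1|=|e_2|$, and so $C=1$ at this energy. A simple eigenvalue persists at nearby energies. Hence $C\equiv1$, and Lemma 3.1 applies.

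### 5.3. Points where the amplitude has rank one

**Lemma 5.2.** *Let $h_1,h_2$ be holomorphic on $X_2$ near $\lambda=\lambda_*$, with $h_j(k,l)=h_j(-l,-k)$. Suppose that they satisfy the first and third identities in (5.1) in place of $F_j^\tau$. Suppose also that*
$$h_j(\lambda_*;k,m)=g_j(k)b_j(m),\qquad k\in Q_{\lambda_*^2},\quad m\in\Sigma:=\lambda_*S^{d-1}.$$
*Here $b_j>0$ on $\Sigma$, and $g_j$ vanishes identically on no irreducible component of $Q_{\lambda_*^2}$. Then $C\equiv1$.*

*Proof.* Call $k$ generic if $g_j(\pm k)\ne0$ for $j=1,2$. Let $k,l$ be generic.

The first identity shows that $R$ is holomorphic and nonzero near $(\lambda_*,k,m)$ for $m\in\Sigma$. The third shows the same near $(\lambda_*,k,l)$. Together with $RR^T=1$, they give
$$\big\langle h_1(k,m)h_1(m,l)\,(C(k,l,m)-1)\big\rangle=0 .\tag{5.3}$$
At $\lambda_*$, the weight $h_1(k,m)h_1(m,l)$ is a nonzero multiple of $b_1(m)b_1(-m)$.

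At $\lambda_*$, the ratio $R(k,m)/R(l,m)$ does not depend on $m\in\Sigma$. So (5.3) gives $C(\lambda_*;k,l,m)=1$ for $m\in\Sigma$. By (3.8), $C=1$ at $\lambda_*$ for all generic triples.

Suppose that $C\not\equiv1$. Let $n\ge1$ be maximal such that $C=1+(\lambda-\lambda_*)^nc$ with $c$ holomorphic near all generic triples. The function $c$ is also holomorphic near $(\lambda_*,k,l,m')$ for $m'\in\Sigma$; when $\lambda_*=0$, this uses the division property.

By (5.3), the mean of $c(\lambda_*;k,l,m')$ over $m'\in\Sigma$, with weight $b_1(m')b_1(-m')$, is zero. By (3.8), at $\lambda_*$,
$$c(k,l,m)=c(k,l,m')+c(l,m,m')-c(k,m,m').$$
Averaging over $m'$ gives $c=0$ at $\lambda_*$ for all generic triples. This contradicts the choice of $n$. ∎

### 5.4. End of the proof

It remains to treat the case where $v_1$ satisfies (a). By Lemma 3.1, it suffices to verify the hypotheses of Lemma 5.2.

*Case 1: $H_1$ or $H_2$ has a negative eigenvalue.* Let $\lambda_*^2$, with $\lambda_*\in i\mathbb R_+$, be the lowest point of the two spectra. If it is an eigenvalue of $H_j$, then it is simple and has a positive eigenfunction $\varphi_j$ [Si]. In that case $F_j^+$ has a simple pole at $\lambda_*$, with residue a nonzero multiple of
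$$\Phi_j(k)\Phi_j(-l),\qquad \Phi_j(k)=\int e^{ikx}v_j\varphi_j\,dx .$$

As $x\to\infty$ in the direction $\theta$, the function $\varphi_j=-G(\lambda_*)v_j\varphi_j$ is asymptotic to $-\Phi_j(-\lambda_*\theta)$ times the Green function. By the maximum principle, $\varphi_j$ dominates a positive multiple of the Green function outside $B$. Thus $-\Phi_j>0$ on $\Sigma$.

Since $RR^T=1$, the function $R$ has order zero along $\lambda=\lambda_*$. So both $F_1^+$ and $F_2^+$ have this pole. Lemma 5.2 applies to $h_j=(\lambda-\lambda_*)F_j^+$.

*Case 2: $H_1\ge0$ and $H_2\ge0$.* There is a positive solution $u_j$ of $H_ju_j=0$ on $\mathbb R^d$ [Si, Section C.8]. It is harmonic outside $B$, so $u_j\ge\mathrm{const}\,|x|^{2-d}$ at infinity. For any real solution $\psi$ of $H_j\psi=0$, the ratio $\psi/u_j$ obeys the maximum principle. This has two consequences:

- a solution which is $O(|x|^{1-d})$ vanishes;
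- a solution equal to $1$ outside $B$ is positive.

Take $\tau=i$. If $\psi=-(G_*(0)+iJ(0))v_j\psi$, then pairing with $v_j\bar\psi$ gives $\int v_j\psi=0$. Hence $\psi=O(|x|^{1-d})$, and so $\psi=0$. Thus $h_j=F_j^{i}$ is holomorphic near $\lambda_*=0$. Here $\Sigma=\{0\}$, $b_j=1$, and
$$g_j(k)=\int e^{ikx}v_j\psi_j\,dx,\qquad \psi_j=1-(G_*(0)+iJ(0))v_j\psi_j .$$

Suppose that $g_1$ vanishes on a component of $Q_0$. Then $\int v_1\psi_1=0$. So $\operatorname{Im}\psi_1$ is a solution which is $O(|x|^{1-d})$, and therefore $\psi_1$ is real. Hence $g_1(-\bar k)=\overline{g_1(k)}$, and $g_1$ vanishes on all of $Q_0$. (This step is needed only for $d=2$, where $Q_0$ consists of two conjugate lines.)

As in Lemma 4.1, it follows that $\psi_1=1$ outside $B$. Then $\psi_1>0$ and $v_1=\Delta\psi_1/\psi_1$, contrary to (a).

Finally, $RR^T=1$ gives $g_2(k)g_2(-k)=g_1(k)g_1(-k)$, so $g_2$ also vanishes on no component. Lemma 5.2 applies, and Theorem 2.1 is proved. ∎

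## 6. Proof of Theorem 2.2

Fix $E=\lambda^2>0$, and let $b>2r$ be the outer radius of the support of $w$. Write $F_v=F^+$ for the amplitude of a potential $v$, and $\psi_v=(1+G(\lambda)v)^{-1}e^{ikx}$ for $k\in Q_E$.

### 6.1. Estimates for the background

**Lemma 6.1.** *For $k,l\in Q_E$ and some $N$,*
$$|F_{v_j+w}(k,l)-F_w(k,l)|\le\mathrm{const}\;e^{r(|\operatorname{Im}k|+|\operatorname{Im}l|)},\tag{6.1}$$
$$|\operatorname{Re}F_w(k,\bar k)|\ge\frac12\int|w|\,|e^{ikx}|^2dx-\mathrm{const}\,(1+|k|)^N.\tag{6.2}$$

*Proof.* Put $\rho=|x|$ and expand
$$e^{ikx}=\sum_\ell j_\ell(\rho)Y_\ell(x/\rho,k),\qquad j_\ell=\rho^{1-d/2}J_n(\lambda\rho),\quad n=\ell+d/2-1 .$$
Here $Y_\ell$ is a spherical harmonic of degree $\ell$ in $x/\rho$ and a polynomial in $k$. Then $\psi_w=\sum u_\ell Y_\ell$, where
$$u_\ell(\rho)=j_\ell(\rho)-\frac{i\pi}2\int_0^b(\rho\rho')^{1-d/2}J_n(\lambda\rho_<)H_n^{(1)}(\lambda\rho_>)\,w(\rho')u_\ell(\rho')\,\rho'^{\,d-1}d\rho'$$
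and $\rho_<,\rho_>$ are the smaller and the larger of $\rho,\rho'$.

As $n\to\infty$, uniformly for $0<z\le\lambda b$,
$$J_n(z)=\frac{(z/2)^n}{\Gamma(n+1)}\big(1+O(1/n)\big),\qquad |H^{(1)}_n(z)|\le\mathrm{const}\,\Gamma(n)(2/z)^n .$$
So the integral equation for $u_\ell/j_\ell$ has a kernel which is $O(1/\ell)$ uniformly. Hence $u_\ell=j_\ell(1+O(1/\ell))$ uniformly on $]0,b]$.

By orthogonality of the $Y_\ell$, we have
$$F_w(k,\bar k)=\sum_\ell\int w\,u_\ell j_\ell|Y_\ell|^2dx .$$
Since $w$ has one sign, this gives (6.2). The finitely many low terms contribute the polynomial error.

Orthogonality also gives
$$\|\psi_w\|_{L^2(|x|<r)}\le\mathrm{const}\,\|e^{ikx}\|_{L^2(|x|<r)}\le\mathrm{const}\,e^{r|\operatorname{Im}k|}.$$
The same bound holds for $\psi_{v_j+w}=\psi_w-(1+G(v_j+w))^{-1}Gv_j\psi_w$. Now (6.1) follows from
$$F_{v_j+w}(k,l)-F_w(k,l)=\int v_j\,\psi_{v_j+w}(x,k)\,\psi_w(x,-l)\,dx.\qquad∎$$

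### 6.2. Recovery of the real part

Fix orthonormal vectors $\nu,\gamma$, and for $s\in\mathbb C$ put
$$k=\frac s2\nu+\mu\gamma,\qquad l=-\frac s2\nu+\mu\gamma,\qquad \mu^2=E-\frac{s^2}4 .$$
Every point of $\mathcal M_E$ arises in this way with real $s$. Also $|\operatorname{Im}k|,|\operatorname{Im}l|\le|s|/2$.

By (3.3), amplitudes restricted to this curve are even in $\mu$, so they are entire functions of $s$. Write
$$F_w=X+iY,\qquad F_{v_j+w}-F_w=X_j+iY_j,$$
where $X,Y,X_j,Y_j$ are entire and real for real $s$. By (6.1), $X_j$ and $Y_j$ are $O(e^{r|s|})$. Similarly, $F_w=O(e^{b|s|})$.

Since $w$ is radial, $F_w$ on $Q_E\times Q_E$ is an entire function of $(k-l)^2$, which equals $s^2$ on the curve. For $s=i\sigma$ with $\sigma$ real, we have $l=\bar k$. By evenness in $s$,
$$X(i\sigma)=\operatorname{Re}F_w(k,\bar k),\qquad Y(i\sigma)=\operatorname{Im}F_w(k,\bar k).$$

Here $|e^{ikx}|^2=e^{-\sigma\nu x}$. So (6.2) gives, for every $\eta>0$ and all large $|\sigma|$,
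$$|X(i\sigma)|\ge e^{(b-\eta)|\sigma|}.$$
For real $m$ on the sphere, $(k-m)^2=2E-2km=O(|\sigma|)$. So (3.5) gives
$$|Y(i\sigma)|\le e^{O(\sqrt{|\sigma|})}.$$

The equality of the cross sections continues analytically to
$$2X(X_1-X_2)=2Y(Y_2-Y_1)+X_2^2+Y_2^2-X_1^2-Y_1^2 .$$
On the imaginary axis, the right-hand side is $O(e^{2r|\sigma|})$. Since $b>2r$, the function $X_1-X_2$ decays exponentially along this axis in both directions.

An entire function of exponential type with this property is zero, because its Fourier transform along the axis is both analytic and compactly supported. Thus $\operatorname{Re}F_{v_1+w}=\operatorname{Re}F_{v_2+w}$ on $\mathcal M_E$.

### 6.3. End of the proof

The imaginary parts now have equal squares. They are real-analytic on the connected manifold $\mathcal M_E$, so they agree up to one global sign. By (3.5), they coincide on the diagonal $k=l$, and they vanish identically there only if both amplitudes are zero. Hence $F_{v_1+w}=F_{v_2+w}$ on $\mathcal M_E$.

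A bounded compactly supported potential is determined by its scattering amplitude at one positive energy. For $d\ge3$, see [N1], [N2]. For $d=2$, this follows from [Bu] and [BIY, Theorem 2.2] by the standard passage from the amplitude to Cauchy data. Therefore $v_1=v_2$. ∎

## 7. Proof of Theorem 2.3

### 7.1. The Moutard transformation

Let $\beta>0$, $\alpha=(E+\beta^2)^{1/2}$, and $\kappa=\pm\alpha$. Let $V\in C_c^\infty(\mathbb R^2)$, possibly complex. Suppose that $-\Delta\psi+V\psi=E\psi$ has a nowhere vanishing solution $\psi$ equal to $e^{i\kappa x_1-\beta x_2}$ outside a compact set.

Put $\tilde V=V-2\Delta\log\psi\in C_c^\infty$. If $\operatorname{div}(\psi^{-2}\nabla z)=0$, then $z/\psi$ solves the equation with potential $\tilde V$.

Let $u$ solve the equation with potential $V$ and have the form (1.2). Define
$$z(x)=-\int_0^\infty(\psi\,\partial_1u-u\,\partial_1\psi)(x+te_2)\,dt .$$
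Since $\operatorname{div}(\psi^2\nabla(u/\psi))=0$, we have $\nabla z=\psi^2(-\partial_2,\partial_1)(u/\psi)$. Hence $\tilde u=z/\psi$ solves the equation with potential $\tilde V$.

As $|x|\to\infty$,
$$\tilde u(x)=-\int_0^\infty e^{-\beta t}(\partial_1-i\kappa)u(x+te_2)\,dt+O(e^{-c|x|}),\qquad c>0 .$$
Insert (1.2), which may be differentiated, and use $|x+te_2|=|x|+tx_2/|x|+O(t^2/|x|)$. We find that $\tilde u/b_\kappa(k)$ has the form (1.2), with amplitude
$$f(k,l)\,\frac{b_\kappa(l)}{b_\kappa(k)},\qquad b_\kappa(k)=\frac{k_1-\kappa}{k_2+i\beta}\ne0 .\tag{7.1}$$

### 7.2. Construction of the potentials

Take a nonzero real $\chi\in C_c^\infty(\mathbb R^2)$, odd in $x_1$, with $|\nabla\chi|<1$. Put $X_1=x_1+\chi$.

The integral curves of $\nabla X_1$ are graphs over the $x_1$-axis, symmetric under $x_1\mapsto-x_1$. Let $X_2(x)$ be the height at $x_1=-\infty$ of the curve through $x$. By symmetry, $X_2-x_2$ has compact support. It is not zero, since $\partial_2\chi\not\equiv0$.

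We have $\nabla X_1\perp\nabla X_2$ and
$$\omega\nabla X_1=(\partial_2X_2,-\partial_1X_2),\qquad \omega^{-1}\nabla X_2=(-\partial_2X_1,\partial_1X_1),$$
where $\omega>0$ and $\omega=1$ outside a compact set. Both of these vector fields are divergence-free. Define
$$\rho=\omega^{1/2}e^{-\beta X_2},\qquad \psi=\rho e^{i\alpha X_1},\qquad v_1=E+\frac{\Delta\rho}{\rho}-\alpha^2|\nabla X_1|^2 .$$
Then $v_1\in C_c^\infty$ is real. Since $\operatorname{div}(\rho^2\nabla X_1)=0$, the function $\psi$ solves (1.1) with $v=v_1$.

Apply Subsection 7.1 with this $\psi$ and $\kappa=\alpha$. Since $\operatorname{div}(\psi^{-2}\nabla e^{-2\beta X_2})=0$, the function $\tilde\psi=e^{-2\beta X_2}/\psi$ solves the transformed equation. It equals $e^{-i\alpha x_1-\beta x_2}$ outside a compact set.

Apply Subsection 7.1 again, with $\tilde\psi$ and $\kappa=-\alpha$. The result is the real potential
$$v_2=v_1-2\Delta\log(\psi\tilde\psi)=v_1+4\beta\,\Delta(X_2-x_2).$$
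For real $k$ with $k^2=E$, the product
$$b_\alpha(k)b_{-\alpha}(k)=-\frac{k_2-i\beta}{k_2+i\beta}$$
has modulus one. By (7.1), $|f_{v_1}|=|f_{v_2}|$ on $\mathcal M_E$.

Finally, as $\beta\to0$,
$$\int v_1\to\frac14\int|\nabla\log\omega|^2-E\int|\nabla\chi|^2 .$$
Replacing $\chi$ by $L\chi(x/L)$ leaves the first integral unchanged and multiplies the second by $L^2$. So we can arrange $\int v_1=\int v_2<0$. Both potentials then satisfy (a).

The potentials are different and have equal first moments. If $v_2=v_1(\cdot-y)$, then $y\int v_1=0$, so $y=0$, a contradiction. ∎
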